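\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\p}{\partial}
\newcommand{\St}{\mathbb S}
\newcommand{\He}{\mathcal H_\eps}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bl}{\mathrm{bl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Hyperbolic hydrostatic Navier-Stokes equations]{Optimal Gevrey well-posedness of the quasi-linear hyperbolic hydrostatic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
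We consider the full quasi-linear hydrostatic Navier-Stokes system with Cattaneo's law in a two-dimensional periodic channel with no-slip walls. The well-posedness of this system was left open by Li, Yang and Zhang. We show that its critical Gevrey index for convex data is exactly $2$. In Gevrey class $2$ the system is locally well-posed without any smallness assumption, and it is the limit, at rate $\eps^2$, of the hyperbolic Navier-Stokes equations in a channel of width $\eps$. In every Gevrey class of index larger than $2$ the nonlinear system is ill-posed at the Poiseuille flow, owing to an instability of the shear waves emitted by the walls.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following system in the channel $\St=\mathbb T\times\,]0,1[$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$:
\begin{equation}\label{hns}
\left\{
\begin{aligned}
&(\eta\p_t+1)(\p_tu+u\p_xu+v\p_yu)-\Delta_\eps u+\p_xp=0,\\
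&\eps^2\big[(\eta\p_t+1)(\p_tv+u\p_xv+v\p_yv)-\Delta_\eps v\big]+\p_yp=0,\\
&\p_xu+\p_yv=0,\qquad u|_{y=0,1}=v|_{y=0,1}=0.
\end{aligned}\right.
\end{equation}
Here $\Delta_\eps=\eps^2\p_x^2+\p_y^2$, and $\eta>0$ is the relaxation time of the stress in Cattaneo's law \cite{Cat}. For $\eps>0$ these are the rescaled hyperbolic Navier-Stokes equations (cf. \cite{CHR}) with viscosity $\eps^2$ in a channel of width $\eps$. For $\eps=0$ they are the \emph{quasi-linear hyperbolic hydrostatic Navier-Stokes equations}. In that case $v=-\int_0^y\p_xu\,d\tilde y$ costs one tangential derivative, as in the Prandtl equation, and in addition the pressure is unknown.

In the parabolic case $\eta=0$, Renardy \cite{Ren} showed that the linearized hydrostatic system is ill-posed around certain shear flows with inflection points. Convexity of $u$ in $y$ removes this inviscid instability \cite{Bre,Gre99,MW}. For convex data, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} proved well-posedness in Gevrey class $9/8$, and the limit $\eps\to0$ was justified in this class in \cite{WWZ}. The index was raised to $3/2$ by G\'erard-Varet, Iyer and Maekawa \cite{GIM} and by Wang and Wang \cite{WW}.

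For $\eta>0$, most results concern the semi-linear model in which $\eta\p_t$ does not act on the convection. Global small solutions of that model were obtained by Aarach \cite{Aar} in the analytic class, and by Paicu and Zhang \cite{PZ} and Li and Yang \cite{LY} in Gevrey class $2$. Li, Paicu and Zhang \cite{LPZ} treated a quasi-linear model on $\mathbb R\times\mathbb T$, for small analytic data and for small Gevrey $2$ perturbations of a convex profile. When the pressure is given, one obtains the hyperbolic Prandtl equation. Its linearization at shear flows was studied by De Anna, Kortum and Scrobogna \cite{DKS1,DKS2}. Li, Yang and Zhang \cite{LYZ} treated the nonlinear equation for data that are Gevrey $3/2$ in $x$ and analytic in $y$. They pointed out that no well-posedness theory was available for the full hydrostatic system with no-slip walls, and left this as an open problem.

We solve this problem for periodic convex data, identify the critical Gevrey index, and justify the hydrostatic limit. Rescaling time and velocity replaces $\eta\p_t+1$ by $\p_t+\eta^{-1/2}$. The value of the damping coefficient affects only the constants below, so we take $\eta=1$. The velocity and the pressure gradient are periodic in $x$, and the flux $\int_0^1u\,dy$ is a given constant $Q$. Writing $u=\p_y\psi$, $v=-\p_x\psi$ and $\{\psi,\omega\}=\p_y\psi\,\p_x\omega-\p_x\psi\,\p_y\omega$, we see that \eqref{hns} is equivalent to
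\begin{gather}
P_\eps(\psi):=(\p_t+1)\big(\p_t\Delta_\eps\psi+\{\psi,\Delta_\eps\psi\}\big)-\Delta_\eps^2\psi=0,\label{eq}\\
\psi|_{y=0}=0,\qquad\psi|_{y=1}=Q,\qquad\p_y\psi|_{y=0,1}=0.\label{bc}
\end{gather}
The initial data are $(\psi,\p_t\psi)|_{t=0}=(\psi_0,\psi_1)$.

\medskip
\noindent{\bf Notations.} We write $\nabla=(\p_x,\p_y)$, $\nabla_\eps=(\eps\p_x,\p_y)$ and $\p^\alpha=\p_t^{\alpha_0}\p_x^{\alpha_1}\p_y^{\alpha_2}$, and always assume $0\le\eps\le1$. A function $g$ is \emph{clamped} if $g=\p_yg=0$ at $y=0,1$. It is \emph{flat} if it is smooth and all its derivatives vanish at $t=0$.

\begin{definition}\label{def:gev}
For $s>1$ and $r>0$, the space $G^s_r$ on $\overline\St$, or on $[0,T]\times\overline\St$, is the set of smooth functions with
\[
\norm g_{s,r}=\sum_{j\ge0}\frac{r^j}{(j!)^s}\max_{|\alpha|=j}\norm{\p^\alpha g}_{L^\infty}<+\infty .
\]
We put $G^s=\bigcup_{r>0}G^s_r$.
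\end{definition}

\begin{definition}\label{def:comp}
Let $\psi_0,\psi_1$ be smooth, with $\psi_0$ satisfying \eqref{bc} and $\psi_1$ clamped. Define $\psi_n$ for $n\ge2$ by requiring that $\psi_n|_{y=0,1}=0$ and that the formal series $\sum\psi_nt^n/n!$ solve \eqref{eq}. Each step of this recursion is a Dirichlet problem for $\Delta_\eps$. The data are \emph{$\eps$-compatible} if $\psi_n$ is clamped for all $n\geq 2$.
\end{definition}

Our first two results are as follows.

\begin{theorem}[Well-posedness]\label{thm:wp}
Given $r>0$ and $M\ge1$, there are $T,\rho,\eps_0,C>0$ with the following property. Let $0\le\eps\le\eps_0$, and let $(\psi_0,\psi_1)$ be $\eps$-compatible data with
\begin{equation}\label{hyp}
\norm{\psi_0}_{2,r}+\norm{\psi_1}_{2,r}\le M,\qquad|\p_y^3\psi_0|\ge1/M .
\end{equation}
Then \eqref{eq}--\eqref{bc} has exactly one solution $\psi\in G^2([0,T]\times\overline\St)$ with these data. It satisfies $\norm\psi_{2,\rho}\le C$ and $|\p_y^3\psi|\ge1/(2M)$.
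\end{theorem}

\begin{theorem}[Stability and hydrostatic limit]\label{thm:lim}
{\rm(i)} The constants in Theorem \ref{thm:wp} can be chosen so that any two of its solutions $\psi,\tilde\psi$, with the same flux and with parameters $\eps,\tilde\eps\in[0,\eps_0]$, satisfy
\[
\norm{\psi-\tilde\psi}_{2,\rho}\le C\big(\norm{\psi_0-\tilde\psi_0}_{2,r}+\norm{\psi_1-\tilde\psi_1}_{2,r}+|\eps^2-\tilde\eps^2|\big).
\]
{\rm(ii)} Let $\psi^0$ be a solution given by Theorem \ref{thm:wp} for $\eps=0$. There are $T_1,\rho_1,C_1>0$ such that, for every small $\eps>0$, problem \eqref{eq}--\eqref{bc} has a solution $\psi^\eps$ on $[0,T_1]$ with $\norm{\psi^\eps-\psi^0}_{2,\rho_1}\le C_1\eps^2$.
\end{theorem}

The index $2$ cannot be increased, even near the Poiseuille flow $\psi_P=Q(3y^2-2y^3)$, which is a steady solution with $\p_y^3\psi_P=-12Q$.

\begin{theorem}[Ill-posedness]\label{thm:ill}
Let $\eps=0$ and $Q\ne0$. There are $c>0$ and $m_0\in\mathbb N$ such that the following holds for large integers $k$.

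{\rm(i)} The linearization of \eqref{eq} at $\psi_P$ has a nonzero clamped solution $e^{\lambda_kt+ikx}\phi_k(y)$ with $\re\lambda_k\ge c\sqrt k$.

{\rm(ii)} Problem \eqref{eq}--\eqref{bc} has a real solution $\psi^k\in G^2([0,t_k]\times\overline\St)$, where $t_k=1/\log k$, with $|\p_y^3\psi^k|\ge c$ and the following property. For every $s>2$ and every $r>0$, as $k\to\infty$,
\[
\norm{\psi^k(0)-\psi_P}_{s,r}+\norm{\p_t\psi^k(0)}_{s,r}\to0,\qquad\norm{\psi^k(t_k)}_{H^{m_0}(\St)}\to+\infty .
\]
\end{theorem}

\begin{remark}
Compatibility is necessary for the existence of a smooth solution. Thus for $\eps=0$, Theorem \ref{thm:wp} determines exactly which strictly convex or concave $G^2$ data have one. The traces of a smooth solution at any time are compatible. Hence Proposition \ref{prp:newton} below gives many examples: one acts on a known solution by an arbitrary small flat Gevrey force and then switches the force off. Analyticity is not required in any variable. We do not claim uniformity as $\eta\to0$.
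\end{remark}

Let us describe the proof. Consider a perturbation with tangential frequency $k$ and growth rate $\gamma$. To enforce the no-slip condition, each wall emits a shear wave concentrated in a layer of width $1/\gamma$. The flux of this wave acts on the interior flow with relative strength $|k|/\gamma^2$. The coupling is therefore weak if $\gamma\gg|k|^{1/2}$, while for $\gamma\sim|k|^{1/2}$ the wall layer can be unstable.

The splitting into an interior part and a wall layer comes from the parabolic theory \cite{GMV,GMM,GIM,WW}, and the cancellation for the interior part is that of \cite{Bre,Gre99,MW}. The new difficulty is that nothing smooths the layer: its vorticity is controlled only in $H^{-1}_y$, whereas the cancellation needs $L^2_y$. We measure both the vorticity and the source in the sum of $L^2_y$ and an exponentially weighted $H_y^{-1}$. In this space we prove an estimate with the full gain $1/\gamma$, which is strong enough to absorb the quasi-linear commutators. We also use a Rellich multiplier for the traces (cf. \cite{LLT}), a first order formulation and a radius $\rho e^{-\mu t}$ as in \cite{LYZ}, and Newton's method with shrinking radius \cite{Mos}. Theorem \ref{thm:ill} uses Airy asymptotics of Tollmien-Schlichting type \cite{DR} and Grenier's choice of an almost maximal growth rate \cite{Gre00}. See \cite{HN} for nonlinear ill-posedness of the hydrostatic Euler equations.

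Section \ref{sec:apriori} states the \emph{a priori} estimate, which is proved in Sections \ref{sec:weight}--\ref{sec:proof}. Theorems \ref{thm:wp} and \ref{thm:lim} are proved in Section \ref{sec:wp}, and Theorem \ref{thm:ill} in Section \ref{sec:ill}. Some elementary estimates are postponed to Appendix \ref{sec:app}.

\section{The \emph{a priori} estimate}\label{sec:apriori}

Let $\Psi$ be a smooth real function satisfying \eqref{bc}, and put
\[
U=\p_y\Psi,\qquad V=-\p_x\Psi,\qquad\Omega=\Delta_\eps\Psi,\qquad\Theta=\p_y\Omega .
\]
We denote by $P'_\eps(\Psi)$ the linearization of $P_\eps$ at $\Psi$. Since $P_\eps$ is quadratic,
\begin{equation}\label{quad}
\begin{aligned}
P_\eps(\Psi+\psi)&=P_\eps(\Psi)+P_\eps'(\Psi)\psi+(\p_t+1)\{\psi,\Delta_\eps\psi\},\\
P_\eps(\psi)-P_\eps(\tilde\psi)&=P'_\eps\big(\tfrac12(\psi+\tilde\psi)\big)(\psi-\tilde\psi).
\end{aligned}
\end{equation}
On flat functions, the operator $Ig=\int_0^te^{-(t-t')}g(t')\,dt'$ is the inverse of $\p_t+1$ and commutes with all derivatives. To a flat clamped function $\psi$ we associate
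\[
\omega=\Delta_\eps\psi,\qquad\sigma=I\omega,\qquad\varphi=\p_y\sigma,\qquad Z=(\omega,\nabla_\eps\sigma,\psi,\nabla_\eps\psi).
\]
With $f=IF$, the equation $P'_\eps(\Psi)\psi=F$ becomes
\begin{equation}\label{lin}
\p_t\omega+\mathbf c\cdot\nabla Z-\Delta_\eps\sigma=f,\qquad
\mathbf c\cdot\nabla Z:=U\p_x\omega+V\p_y\omega+(\p_x\Omega)\p_y\psi-\Theta\p_x\psi .
\end{equation}

\begin{definition}
Let $0<\theta\le1$, $\mu\ge1$ and $0<T\le1/\mu$. For $0<\rho\le1$ put $N_{\rho,j}=\rho^j/(j!)^2$ and
\[
|g|_\rho=\sum_{j\ge0}N_{\rho,j}\max_{|\alpha|=j}\ \theta^{\alpha_2}\sup_{[0,T]\times\St}e^{-\mu jt}|\p^\alpha g|,\qquad[g]_\rho=\sum_{|\alpha|\le5}|\p^\alpha g|_\rho .
\]
\end{definition}

From the definition and the Leibniz formula,
\begin{equation}\label{alg}
\norm g_{2,\theta\rho/e}\le|g|_\rho\le\norm g_{2,\rho},\qquad|gh|_\rho\le|g|_\rho|h|_\rho .
\end{equation}
Moreover $|Ig|_\rho\le|g|_\rho$ for flat $g$.

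\begin{theorem}[\emph{A priori} estimate]\label{thm:apriori}
Given $0<r\le1$ and $M\ge1$, there are $\theta,\mu,\eps_0,C$ with the following property. Let $0\le\eps\le\eps_0$, $0<T\le1/\mu$ and $r/4\le\rho'<\rho\le r/2$. Suppose that $\Psi$ satisfies \eqref{bc} and
\begin{equation}\label{back}
[\Psi]_\rho\le M,\qquad|\p_y^3\Psi|\ge1/M .
\end{equation}
Let $\psi$ be a flat clamped solution of $P'_\eps(\Psi)\psi=F$. If $\eps=0$, assume also that $\psi\in G^2_r$. Then
\begin{equation}\label{main}
[\psi]_{\rho'}\le C(\rho-\rho')^{-16}|F|_\rho .
\end{equation}
\end{theorem}

We now introduce the spaces used in the proof. Let $d(y)=\min(y,1-y)$ and $\kappa\ge1$. For functions of $y$ we define the Hilbert norms
\begin{equation}\label{defY}
\begin{aligned}
\norm a_{B_\kappa}&=\kappa^{1/2}\norm{e^{\kappa d}a}_{L^2_y},\\
\norm g_{Y_\kappa}^2&=\inf\big\{\norm{g^\inn}_{L^2_y}^2+\norm{g^\bl}_{B_\kappa}^2;\ g=g^\inn+\p_yg^\bl\big\}.
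\end{aligned}
\end{equation}
For functions of $(x,y)$ we set
\[
\norm g_{\He}=\sup\Big\{\Big|\int_\St gh\Big|;\ h\in C_c^\infty(\St),\ \norm{\nabla_\eps h}_{L^2}\le1\Big\}.
\]
If $E$ is one of these spaces or $L^2$, then $\norm g_{\gamma,E}$ is the $L^2$ norm of $e^{-\gamma t}\norm g_E$ in the remaining variables, with $t\in[0,T]$. The following inequalities hold with absolute constants (see Appendix \ref{sec:app}):
\begin{gather}
C^{-1}\norm g_{\He}\le\norm g_{L^2_xY_\kappa}\le\norm g_{L^2}\le C\big(\norm g_{\He}+\norm{\nabla_\eps g}_{\He}\big),\label{emb}\\
\norm g_{Y_\kappa}\le\norm g_{Y_{\kappa+1}}\le3\norm g_{Y_\kappa},\qquad
\norm{hg}_E\le C\norm h_{W^{1,\infty}}\norm g_E\quad(E=Y_\kappa,\ \He).\label{mult}
\end{gather}
In particular, for clamped $\psi$,
\begin{equation}\label{stream}
\norm{(\psi,\nabla_\eps\psi)}_{L^2}\le C\norm\omega_{\He}\le C\norm\omega_{L^2_xY_\kappa}.
\end{equation}

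\section{Weighted estimates for the linearized system}\label{sec:weight}

In this section we use only that $\norm\Psi_{C^5}\le M$ and $|\Theta|\ge1/(2M)$. Both follow from \eqref{back} if $\eps_0$ is small. The constants are independent of $T$, $\eps$, $\gamma$, $\kappa$ and the frequency.

\subsection{The energy estimate} The first estimate requires $\gamma\gtrsim1/\eps$, but does not use convexity.

\begin{lemma}\label{lem:energy}
There are $K_0,C$, depending only on $M$, such that a flat clamped solution of \eqref{lin} satisfies, whenever $\eps\gamma\ge K_0$,
\[
\gamma\norm Z_{\gamma,\He}+\gamma\norm{(\nabla_\eps\psi,\sigma)}_{\gamma,L^2}\le C\norm f_{\gamma,\He}.
\]
\end{lemma}

\begin{proof}
We have $\mathbf c\cdot\nabla Z=\{\Psi,\omega\}+\{\psi,\Omega\}$ and $\int\psi\{\psi,\Omega\}=0$. Also $\int\psi\Delta_\eps\sigma=\int\sigma(\p_t+1)\sigma$. Testing \eqref{lin} with $-\psi$ therefore gives
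\[
\frac12\frac d{dt}\norm{(\nabla_\eps\psi,\sigma)}_{L^2}^2+\norm\sigma_{L^2}^2=\int_\St\nabla_\eps\psi\cdot\{\nabla_\eps\Psi,\psi\}-\int_\St f\psi .
\]
The right side is at most $C\eps^{-1}\norm{\nabla_\eps\psi}_{L^2}^2+\norm f_{\He}\norm{\nabla_\eps\psi}_{L^2}$. It remains to integrate against $e^{-2\gamma t}$ and to note that $\norm Z_{\He}\le C\norm{(\nabla_\eps\psi,\sigma)}_{L^2}$.
\end{proof}

\subsection{A single Fourier mode} The next lemma contains the main idea. All functions in it depend on $(t,y)$ only.

\begin{lemma}\label{lem:mode}
Given $M,K\ge1$, there is $C_*$ with the following property. Let $U,V,\Theta$ be smooth and real, with $C^2$ norms at most $M$, and suppose that $U=V=0$ at $y=0,1$ and $|\Theta|\ge1/M$. Let $k\in\mathbb R$, and let $\omega,\varphi,\psi,f,h$ be flat complex functions with $\psi$ clamped and
\begin{equation}\label{mode}
\left\{
\begin{aligned}
&(\p_t+ikU+V\p_y)\omega-ik\Theta\psi-\p_y\varphi=f,\\
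&(\p_t+1)\varphi-\p_y\omega=0,\\
&(\p_y^2-\eps^2k^2)\psi=\omega+\eps h.
\end{aligned}\right.
\end{equation}
If $\kappa\ge1$, $\gamma\ge C_*(\kappa+|k|/\kappa)$ and $\eps\gamma\le K$, then
\begin{equation}\label{modeest}
\gamma\norm{(\omega,\varphi)}_{\gamma,Y_\kappa}\le C_*\big(\norm f_{\gamma,Y_\kappa}+\norm h_{\gamma,L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Below, $C$ depends only on $M$ and $K$, and $C_*$ is taken large in terms of $C$. Put $\xi=\eps|k|$. If $C_*\ge K$, then $\xi\le\kappa$.

\emph{Step 1. Decomposition.} Write $f=f^\inn+\p_yf^\bl$ with $f^\inn,f^\bl$ flat and
\[
\norm{f^\inn}_{\gamma,L^2}+\norm{f^\bl}_{\gamma,B_\kappa}\le2\norm f_{\gamma,Y_\kappa}.
\]
This is possible because the minimizing $f^\bl$ in \eqref{defY} belongs to $L^2_tH^1_y$, where flat functions are dense. Set $\mathcal F=\norm f_{\gamma,Y_\kappa}+\norm h_{\gamma,L^2}$ and
\[
\mathcal Ra=(\p_yV)a+\int_{1/2}^y(ik\p_yU-\p_y^2V)a\,d\tilde y .
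\]
If $\tilde y$ lies between $y$ and $1/2$, then $d(y)=d(\tilde y)-|y-\tilde y|$. Young's inequality thus gives
\begin{equation}\label{R}
\norm{\mathcal Ra}_{B_\kappa}\le C(1+|k|/\kappa)\norm a_{B_\kappa}.
\end{equation}
Let $(a,b)$ be the flat solution of
\begin{equation}\label{layer}
\left\{
\begin{aligned}
&(\p_t+ikU+V\p_y)a-\p_yb=f^\bl+\mathcal Ra,\\
&(\p_t+1)b-\p_ya=0,\qquad b|_{y=0,1}=I\omega|_{y=0,1}.
\end{aligned}\right.
\end{equation}
It exists by the standard theory of hyperbolic systems in one space variable. Indeed, the system is symmetric, the product of its two speeds is $-1$, the boundary condition determines the incoming wave, $\mathcal R$ is bounded on every $H^n_y$, and the data are flat.

Put $\omega^\inn=\omega-\p_ya$ and $\varphi^\inn=\varphi-\p_yb$. Since $\p_y\mathcal Ra=[\p_y,ikU+V\p_y]a$, we obtain
\begin{equation}\label{core}
\left\{
\begin{aligned}
&(\p_t+ikU+V\p_y)\omega^\inn-ik\Theta\psi-\p_y\varphi^\inn=f^\inn,\\
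&(\p_t+1)\varphi^\inn-\p_y\omega^\inn=0,\qquad\omega^\inn|_{y=0,1}=0.
\end{aligned}\right.
\end{equation}
With $E_\inn=\norm{(\omega^\inn,\varphi^\inn)}_{\gamma,L^2}$ and $E_\bl=\norm{(a,b)}_{\gamma,B_\kappa}$, it suffices to prove that $\gamma(E_\inn+E_\bl)\le C\mathcal F$.

\emph{Step 2. The interior part.} Let $\Gamma$ be the inverse of $\p_y^2-\xi^2$ with Dirichlet conditions. Its kernel is symmetric, and equals $-\sinh(\xi\tilde y)\sinh(\xi(1-y))/(\xi\sinh\xi)$ for $\tilde y\le y$. Here and below we take the limit if $\xi=0$. The first derivatives of the kernel are bounded by $1$. Hence, integrating by parts,
\begin{equation}\label{flux}
\norm{\Gamma\p_ya}_{L^2}\le\norm a_{L^1}\le\kappa^{-1}\norm a_{B_\kappa}.
\end{equation}
Also $\xi\norm{\Gamma h}_{L^2}\le\norm h_{L^2}$. We have $\psi=\Gamma\omega^\inn+\Gamma\p_ya+\eps\Gamma h$, and since $\Gamma$ is self-adjoint,
\[
\re\int_0^1ik(\Gamma\omega^\inn)\overline{\omega^\inn}\,dy=0 .
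\]
Multiply \eqref{core} by $e^{-2\gamma t}|\Theta|^{-1}(\overline{\omega^\inn},\overline{\varphi^\inn})$ and integrate the real part. There are no terms at the walls, and $\Theta/|\Theta|$ is constant. We obtain
\begin{equation}\label{Ein}
\gamma E_\inn\le C\mathcal F+C|k|\kappa^{-1}E_\bl .
\end{equation}

\emph{Step 3. The wall layer.} Put
\[
|a|_\p^2=\int_0^Te^{-2\gamma t}\big(|a(t,0)|^2+|a(t,1)|^2\big)dt,\qquad
\mathcal E^2=\gamma E_\bl^2+e^{-2\gamma T}\norm{(a,b)(T)}_{B_\kappa}^2 .
\]
Multiply \eqref{layer} by $\kappa e^{2\kappa d-2\gamma t}(\bar a,\bar b)$. The derivatives of the weight in $y$ and the term $\mathcal Ra$ contribute at most $C(\kappa+|k|/\kappa)E_\bl^2$, which is absorbed. Thus
\begin{equation}\label{bl1}
\mathcal E^2\le C\gamma^{-1}\mathcal F^2+C\kappa|a|_\p|b|_\p .
\end{equation}
To bound the trace of $b$, we deduce from \eqref{layer} the identity
\begin{multline*}
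\tfrac12\p_y\big(|a|^2+|b|^2\big)=\p_t\big(\re(a\bar b)+\tfrac12V|b|^2\big)+\big(V-\tfrac12\p_tV\big)|b|^2\\
+\re\big[(a+ikUa-f^\bl-\mathcal Ra)\bar b\big].
\end{multline*}
Integrate it against $\kappa(2y-1)e^{-2\gamma t}$. Since $|kU|\le M|k|d\le M\gamma e^{\kappa d}$, and by \eqref{R}, we get
\[
\kappa|b|_\p^2\le C\mathcal E^2+C\gamma^{-1}\mathcal F^2 .
\]
Inserting this into \eqref{bl1} gives $\mathcal E^2\le C\gamma^{-1}\mathcal F^2+C\kappa|a|_\p^2$, so that
\begin{equation}\label{Ebl}
E_\bl\le C\gamma^{-1}\mathcal F+C(\kappa/\gamma)^{1/2}|a|_\p .
\end{equation}

\emph{Step 4. The no-slip condition.} Let $w(y)=\sinh(\xi(1-y))/\sinh\xi$. Then $0\le w\le1$ and $|w'|\le1+\xi\le2\kappa$. Since $\psi$ is clamped, $\int_0^1(\omega+\eps h)w\,dy=0$, that is,
\[
a(t,0)=\int_0^1(\omega^\inn+\eps h)w\,dy-\int_0^1aw'\,dy .
\]
The same argument applies at $y=1$. By \eqref{flux} and $\eps\le K/\gamma$,
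\[
|a|_\p\le C\big(E_\inn+E_\bl+\gamma^{-1}\mathcal F\big).
\]
Together with \eqref{Ein} and \eqref{Ebl}, this yields
\[
E_\inn+E_\bl\le C\gamma^{-1}\mathcal F+CC_*^{-1/2}(E_\inn+E_\bl).
\]
The lemma follows for large $C_*$.
\end{proof}

\subsection{Coefficients depending on $x$}

\begin{proposition}\label{prp:Y}
Given $K\ge1$, there is $C$, depending only on $M$ and $K$, such that a flat clamped solution of \eqref{lin} satisfies
\[
\gamma\norm Z_{\gamma,Y_\kappa}\le C\norm f_{\gamma,Y_\kappa}+C\kappa^{-1}\norm{\nabla Z}_{\gamma,Y_\kappa}
\]
whenever $\kappa\ge1$, $\gamma\ge C\kappa$ and $\eps\gamma\le K$.
\end{proposition}

\begin{proof}
We freeze the coefficients on the scale $1/\kappa$. Take a real $\chi_0\in C_c^\infty(]-1,1[)$ with $\int\chi_0^2=1$. For $x_0\in\mathbb T$ let $\chi(x)=\kappa^{1/2}\chi_0(\kappa(x-x_0))$. For each $x$ we have $\int\chi^2dx_0=1$ and $\int|\chi^{(n)}|^2dx_0\le C\kappa^{2n}$, $n=1,2$. Let $U^0,V^0,\Theta^0$ be the values of the coefficients at $x=x_0$.

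The Fourier coefficients in $x$ of $\chi\cdot(\omega,\varphi,\psi)$ solve \eqref{mode} with coefficients $U^0,V^0,\Theta^0$. The sources are the Fourier coefficients of
\begin{align*}
f^0={}&\chi\big[f-(\p_x\Omega)\p_y\psi+\eps\p_x(\eps\p_x\sigma)\big]+\chi'(U^0\omega-\Theta^0\psi)\\
&+\chi\big[(U^0-U)\p_x\omega+(V^0-V)\p_y\omega-(\Theta^0-\Theta)\p_x\psi\big],\\
h^0={}&2\chi'\eps\p_x\psi+\eps\chi''\psi .
\end{align*}
On the support of $\chi$, the differences of the coefficients are $O(1/\kappa)$ in $W^{1,\infty}_y$. Using $\eps\le K/\kappa$, \eqref{mult} and \eqref{stream}, we find
\[
\Big(\int_{\mathbb T}\big(\norm{f^0}_{\gamma,Y_\kappa}^2+\norm{h^0}_{\gamma,L^2}^2\big)dx_0\Big)^{1/2}\le C\mathcal A,
\]
where $\mathcal A=\norm f_{\gamma,Y_\kappa}+\kappa\norm Z_{\gamma,Y_\kappa}+\kappa^{-1}\norm{\nabla Z}_{\gamma,Y_\kappa}$.

Let $\gamma\ge2C_*\kappa$. If we add $2C_*|k|\kappa^{-1}\norm{(\omega,\varphi)}_{\gamma,Y_\kappa}$ to the right side of \eqref{modeest}, that inequality holds for every $k$. Square it, sum in $k$ by Plancherel's theorem, and integrate in $x_0$. This gives $\gamma\norm{(\omega,\varphi)}_{\gamma,Y_\kappa}\le C\mathcal A$. The other components of $Z$ are bounded by \eqref{stream} and by
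\[
\gamma\norm{\eps\p_x\sigma}_{\gamma,Y_\kappa}\le\eps\norm{\p_x\omega}_{\gamma,Y_\kappa}\le K\mathcal A .
\]
Hence $\gamma\norm Z_{\gamma,Y_\kappa}\le C\mathcal A$. The middle term of $\mathcal A$ is absorbed when $\gamma/\kappa$ is large.
\end{proof}

\section{Proof of the \emph{a priori} estimate}\label{sec:proof}

We choose $\theta$, $\mu$ and $\eps_0$ in this order. The constants $C$ in this section do not depend on $\mu$, $\eps$, $T$ or the order of the derivatives.

Put $\gamma_j=\mu(j+1)$, and let $J$ be the least integer with $\eps\gamma_J\ge K_0$. For $\eps=0$ we put $J=+\infty$. Once $\mu$ is fixed, we take $\eps_0$ so small that, for $0<\eps\le\eps_0$,
\begin{equation}\label{J}
J\ge1,\qquad\mu(2J+1)^2\le2^J .
\end{equation}
Note that $\eps\gamma_j\le2K_0$ for $j<2J$. So the ranges of Lemma \ref{lem:energy} and Proposition \ref{prp:Y} overlap, and we pass from one to the other by means of the norms
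\[
\norm g_j=\norm g_{\gamma_j,\He}+\nu_j\norm g_{\gamma_j,Y_{j+1}},\qquad
\nu_j=\begin{cases}\min(1,2^{J-j}),&j\le2J,\\0,&j>2J.\end{cases}
\]
By \eqref{mult}, $\norm g_{j+1}\le3\norm g_j$. Since $\mu T\le1$, the time weights for $\gamma_j$ and $\gamma_{j+1}$ differ by a factor at most $e$. Define
\[
z_j=N_{\rho,j}\max_{|\alpha|=j}\theta^{\alpha_2}\norm{\p^\alpha Z}_j,\qquad
f_j=N_{\rho,j}\max_{|\alpha|=j}\theta^{\alpha_2}\norm{\p^\alpha f}_j .
\]
Let $z_j'$ be defined like $z_j$, with the maximum restricted to $\alpha_2=0$. By \eqref{emb}, $\sum f_j\le C|F|_\rho$. By \eqref{back}, the numbers
\[
c_l=N_{\rho,l}\max_{|\alpha|=l}\theta^{\alpha_2}\sup_{t\le T}e^{-\mu lt}\norm{\p^\alpha\mathbf c(t)}_{W^{1,\infty}(\St)}
\]
satisfy $\sum c_l\le C$.

\subsection{Commutators} Put $f^\alpha=\p^\alpha f-[\p^\alpha,\mathbf c]\cdot\nabla Z$ and
\[
R_j=\sum_{l=1}^jc_lz_{j-l+1}+\sum_{l=3}^jc_lz_{j-l+2},\qquad S_n=\sum_{j\le n}z_j .
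\]
Only $z_0,\dots,z_j$ occur in $R_j$, so that
\begin{equation}\label{sumR}
\sum_{j\le n}R_j\le CS_n .
\end{equation}

\begin{lemma}\label{lem:comm}
For $|\alpha|=j$ we have $N_{\rho,j}\theta^{\alpha_2}\norm{f^\alpha}_j\le f_j+C\theta^{-2}(j+1)R_j$.
\end{lemma}

\begin{proof}
The commutator is a sum of terms $\binom\alpha{\alpha'}(\p^{\alpha'}\mathbf c)\cdot g$, where $g=\nabla\p^{\alpha-\alpha'}Z$ and $|\alpha'|=l\ge1$. For fixed $l$ the binomial coefficients add up to $\binom jl$. Put $n=j-l$ and $\bar c=\sup_te^{-\mu lt}\norm{\p^{\alpha'}\mathbf c(t)}_{W^{1,\infty}}$.

If $l\le2$, then $n+1\in\{j-1,j\}$, and \eqref{mult} gives $\norm{(\p^{\alpha'}\mathbf c)\cdot g}_j\le C\bar c\norm g_{n+1}$. If $l\ge3$, we use \eqref{emb} instead:
\[
\norm{(\p^{\alpha'}\mathbf c)\cdot g}_j\le C\bar c\norm g_{\gamma_n,L^2}\le C\bar c\big(\norm g_{n+1}+\norm{\nabla g}_{n+2}\big).
\]
At most two additional $y$-derivatives appear, which accounts for $\theta^{-2}$. Finally, $\binom{n+l}l$ is nondecreasing in $l$, and so
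\begin{align*}
\binom jl\frac{N_{\rho,j}}{N_{\rho,l}N_{\rho,n+1}}&=\frac{(n+1)^2}{\rho\binom jl}\le\frac{n+1}\rho&&(l\ge1),\\
\binom jl\frac{N_{\rho,j}}{N_{\rho,l}N_{\rho,n+2}}&=\frac{(n+1)^2(n+2)^2}{\rho^2\binom jl}\le\frac{6(n+1)}{\rho^2}&&(l\ge3).
\end{align*}
Since $\rho\ge r/4$, the lemma follows.
\end{proof}

\subsection{Normal derivatives}

\begin{lemma}\label{lem:nor}
One can fix $\theta$, depending only on $M$, so that $S_n\le C\sum_{j\le n}(z_j'+f_j)$ for all $n$.
\end{lemma}

\begin{proof}
The components of $Z$ satisfy
\begin{align*}
\p_y\omega&=(\p_t+1)\varphi,&\p_y\varphi&=\p_t\omega+\mathbf c\cdot\nabla Z-\eps\p_x(\eps\p_x\sigma)-f,\\
\p_y(\eps\p_x\sigma)&=\eps\p_x\varphi,&\p_y(\p_y\psi)&=\omega-\eps\p_x(\eps\p_x\psi),\\
\p_y(\eps\p_x\psi)&=\eps\p_x(\p_y\psi),
\end{align*}
and $\p_y\psi$ is itself a component. Apply $\p^\alpha$ with $|\alpha|=j-1$. In $\mathbf c\cdot\nabla\p^\alpha Z$, replace $\p_y\omega$ by $(\p_t+1)\varphi$. This gives, with $C$ depending only on $M$,
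\[
\norm{\p^\alpha\p_yZ}_j\le C\big(\norm{\p^\alpha\p_tZ}_j+\norm{\p^\alpha\p_xZ}_j+\norm{\p^\alpha Z}_{j-1}+\norm{f^\alpha}_{j-1}\big).
\]
After multiplication by $N_{\rho,j}\theta^{\alpha_2+1}$, the first two terms are at most $2C\theta z_j$. We fix $\theta$ with $2C\theta\le1/2$, and let the constants depend on it from now on. By Lemma \ref{lem:comm},
\[
z_0=z_0',\qquad z_j\le2z_j'+\frac Cj\big(z_{j-1}+f_{j-1}+R_{j-1}\big)\quad(j\ge1).
\]
Write $A_n=\sum_{j\le n}(z_j'+f_j)$. From \eqref{sumR} we get $S_n\le CA_n+CS_{n-1}$, hence $S_n\le C(j_0)A_n$ for $n\le j_0$ and any fixed $j_0$. For $n>j_0$ we get $S_n\le S_{j_0}+CA_n+CS_n/j_0$. It suffices to take $j_0\ge2C$.
\end{proof}

\subsection{Tangential derivatives}

\begin{lemma}\label{lem:tan}
If $\mu$ is large in terms of $M$ and \eqref{J} holds, then
\[
z_j'\le C\mu^{-1}\big(f_j+R_j+\mathbf 1_{j\le2J}\,z_{j+1}\big).
\]
The same is true for $\eps=0$.
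\end{lemma}

\begin{proof}
Let $|\alpha|=j$ and $\alpha_2=0$. Then $\p^\alpha\psi$ is flat and clamped, and solves \eqref{lin} with source $f^\alpha$. We claim that
\begin{equation}\label{tan}
\gamma_j\norm{\p^\alpha Z}_j\le C\norm{f^\alpha}_j+\frac{C\,\mathbf 1_{j\le2J}}{j+1}\norm{\nabla\p^\alpha Z}_{j+1}.
\end{equation}
Consider first the $Y_{j+1}$ part of the left side. For $j<2J$ we apply Proposition \ref{prp:Y} with $\kappa=j+1$ and use $\nu_j\le2\nu_{j+1}$. For $j>2J$ this part is absent. For $j=2J$ we have $\gamma_j\nu_j\le1/(j+1)$ by \eqref{J}. So by \eqref{emb} this part is at most
\[
C\norm{\p^\alpha Z}_{\gamma_j,\He}+\frac C{j+1}\norm{\nabla\p^\alpha Z}_{j+1},
\]
and Lemma \ref{lem:energy} bounds the first term. The $\He$ part of the left side of \eqref{tan} is bounded by Lemma \ref{lem:energy} when $j\ge J$. When $j<J$ it is bounded by the $Y_{j+1}$ part, because $\nu_j=1$.

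This proves \eqref{tan}. Multiply it by $N_{\rho,j}/\gamma_j$, and use Lemma \ref{lem:comm} and the identity $N_{\rho,j}/(j+1)^2=N_{\rho,j+1}/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Let $n>2J$ if $\eps>0$, and $n=+\infty$ if $\eps=0$. In both cases $S_n$ is finite, in the second because $\psi\in G^2_r$ and $\rho\le r/2$. Lemmas \ref{lem:nor} and \ref{lem:tan} and \eqref{sumR} give
\[
S_n\le C|F|_\rho+C\mu^{-1}S_n .
\]
We fix $\mu\ge2C$, and conclude that $\sum_{j\ge0}z_j\le C|F|_\rho$.

By \eqref{emb}, $\norm{\p^\alpha\psi}_{\gamma_j,L^2}\le C\norm{\p^\alpha Z}_j$ for $|\alpha|=j$. For flat $g$, integration in $t$ and the Sobolev embedding on $\St$ give
\[
\sup e^{-\mu jt}|g|\le C\sum_{|\alpha|\le3}\norm{\p^\alpha g}_{\mu j,L^2}.
\]
Therefore
\[
[\psi]_{\rho'}\le C\sum_{j\ge0}(j+1)^{16}(\rho'/\rho)^j(z_j+\dots+z_{j+8})\le C(\rho-\rho')^{-16}|F|_\rho .\qedhere
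\]
\end{proof}

\section{Well-posedness and the hydrostatic limit}\label{sec:wp}

\subsection{Flat perturbations}

\begin{lemma}\label{lem:exist}
Let the parameters and $\Psi$ be as in Theorem \ref{thm:apriori}, and let $F$ be flat with $|F|_\rho<+\infty$. Then $P'_\eps(\Psi)\psi=F$ has a flat clamped solution satisfying \eqref{main}.
\end{lemma}

\begin{proof}
Let $\eps>0$ first. We regard \eqref{lin} as an equation of second order in time for $I\psi$, with zero data. Apply Galerkin's method with finite-dimensional subspaces of $C_c^\infty(\St)$ whose union is dense in $H^2_0(\St)$. The approximations are flat. The proof of Lemma \ref{lem:energy} tests the equation only with the solution, so it applies to them and to their time derivatives. Since $\omega=(\p_t+1)\sigma$,
\[
\norm{[\p_t^n,\mathbf c]\cdot\nabla Z}_{\He}\le C(n,\eps,\Psi)\sum_{l\le n}\norm{\p_t^l(\nabla_\eps\psi,\sigma)}_{L^2}.
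\]
Taking $\gamma$ large, we obtain bounds in $H^n(0,T;H^2_0)$ for each $n$. In the limit we get a solution $\psi\in C^\infty([0,T];H^2_0)$ that vanishes to infinite order at $t=0$. It is smooth by elliptic regularity for the clamped problem
\[
\Delta_\eps^2\psi=(\p_t+1)(\p_t\omega+\mathbf c\cdot\nabla Z-f),
\]
whose right side has order three in $(x,y)$. Theorem \ref{thm:apriori} now gives \eqref{main}.

The assumptions on $\Psi$ and $F$ and the bound \eqref{main} do not involve $\eps$. The case $\eps=0$ therefore follows by letting $\eps\to0$ and using the Arzel\`a-Ascoli theorem.
\end{proof}

\begin{proposition}\label{prp:newton}
Given $0<r\le1$ and $M\ge1$, there are $T_0,\eps_0,\rho,\delta_0,C>0$ with the following property. Let $0\le\eps\le\eps_0$ and $0<T\le T_0$. Suppose that $\Psi$ satisfies \eqref{bc}, $\norm\Psi_{2,r}\le M$ and $|\p_y^3\Psi|\ge1/M$ on $[0,T]\times\overline\St$. Then for every real flat $F$ with $\norm F_{2,r}\le\delta_0$ there is a real flat clamped $\phi$ such that
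\[
P_\eps(\Psi+\phi)=P_\eps(\Psi)+F,\qquad\norm\phi_{2,\rho}\le C\norm F_{2,r}.
\]
\end{proposition}

\begin{proof}
By \eqref{alg}, $[\Psi]_{r/2}\le M'$, where $M'$ depends on $r$ and $M$ but not on $\theta$ or $\mu$. Take $\theta,\mu,\eps_0$ from Theorem \ref{thm:apriori} for the constant $M'+2M$, and let $T_0=1/\mu$. Put $\rho_n=(1+2^{-n})r/4$, $\Psi_0=\Psi$ and $F_0=F$. Using Lemma \ref{lem:exist}, define
\[
P'_\eps(\Psi_n)\phi_n=F_n,\qquad\Psi_{n+1}=\Psi_n+\phi_n,\qquad F_{n+1}=-(\p_t+1)\{\phi_n,\Delta_\eps\phi_n\}.
\]
By \eqref{quad}, $P_\eps(\Psi_n)+F_n$ does not depend on $n$. Step $n$ is allowed as long as
\begin{equation}\label{allowed}
\sum_{l<n}[\phi_l]_{\rho_{l+1}}\le1/(2M).
\end{equation}
In that case \eqref{main} and \eqref{alg} give, for some $A\ge2$,
\[
[\phi_n]_{\rho_{n+1}}\le A^{n+1}|F_n|_{\rho_n},\qquad|F_{n+1}|_{\rho_{n+1}}\le A^{n+1}|F_n|_{\rho_n}^2 .
\]
Thus $q_n=A^{n+2}|F_n|_{\rho_n}$ satisfies $q_{n+1}\le q_n^2$ and $[\phi_n]_{\rho_{n+1}}\le q_n$. If $\delta_0$ is small, then $\sum q_n\le2q_0$ and \eqref{allowed} holds for all $n$. The sum $\phi=\sum\phi_n$ has the required properties, with $\rho=\theta r/(4e)$.
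\end{proof}

\subsection{General data} The proof of the next lemma is in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:jet}
Let $\norm{\psi_0}_{2,r}+\norm{\psi_1}_{2,r}+\norm F_{2,r}\le M$, with $\psi_0$ satisfying \eqref{bc} and $\psi_1$ clamped. Define $\psi_n$ as in Definition \ref{def:comp}, but for the equation $P_\eps(\psi)=F$. There are $r_1,K_1$, depending only on $r$ and $M$, such that
\begin{equation}\label{jet}
\norm{\psi_n}_{2,r_1}\le K_1^{n+1}(n!)^2 .
\end{equation}
If a second such triple, with the same $\eps$ and $Q$, is at distance $D$ from the first in $G^2_r$, then $\norm{\psi_n-\tilde\psi_n}_{2,r_1}\le DK_1^{n+1}(n!)^2$.
\end{lemma}

We also use the Gevrey version of Borel's theorem \cite{Car,Bal}. It states that for each $K$ there is $K'$ such that every real sequence with $|a_l|\le K^l(l!)^2$ is the sequence of derivatives at $0$ of a function $a\in C^\infty([-1,1])$ with $|a^{(l)}|\le(K')^{l+1}(l!)^2$. Applied with $K=2K_1$ to sequences with one nonzero term, it gives functions $e_n$ with
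\begin{equation}\label{borel}
e_n^{(l)}(0)=\delta_{ln},\qquad|e_n^{(l)}|\le(K')^{l+1}(l!)^2(2K_1)^{-n}(n!)^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Put $\Psi=\psi_0+\sum_{n\ge1}e_n(t)\psi_n$. By \eqref{jet} and \eqref{borel}, $\Psi$ and $P_\eps(\Psi)$ are bounded in $G^2_{2r_2}([-1,1]\times\overline\St)$, where $r_2\le1$ and the bound depend only on $r$ and $M$. By compatibility, $\Psi$ satisfies \eqref{bc}. By construction, $F=-P_\eps(\Psi)$ is flat. On $[0,T]$ we thus have
\[
\norm F_{2,r_2}\le T\norm{\p_tF}_{2,r_2}\le CT,\qquad|\p_y^3\Psi|\ge1/M-CT .
\]
For small $T$, Proposition \ref{prp:newton} gives a solution $\psi=\Psi+\phi$ with the stated bounds.

Let $\tilde\psi\in G^2$ be another solution, and let $[0,t_0]$ be the largest interval on which the two agree. Suppose that $t_0<T$. The data at $t_0$ determine the Taylor series in $t$, so $\psi-\tilde\psi$ is flat at $t_0$. By \eqref{quad} it solves the homogeneous linearized equation at $(\psi+\tilde\psi)/2$, whose third $y$-derivative does not vanish for $t$ near $t_0$. Hence $\psi=\tilde\psi$ slightly beyond $t_0$. This follows from Lemma \ref{lem:energy} if $\eps>0$, and from Theorem \ref{thm:apriori} with a small enough $r$ if $\eps=0$. This contradiction proves uniqueness.
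\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
(i) Let $D$ be the sum in parentheses in the statement. We have $P_\eps(\tilde\psi)=\tilde F$, where $\tilde F=(P_\eps-P_{\tilde\eps})(\tilde\psi)$ satisfies $\norm{\tilde F}_{2,\rho/2}\le CD$. By Lemma \ref{lem:jet} and \eqref{borel}, there is a clamped function $\phi=\sum_{n\ge0}e_n(t)(\psi_n-\tilde\psi_n)$ with $\norm\phi_{2,2r_3}\le CD$. Here $r_3\le\rho/2$ depends only on $r$ and $M$. The difference $\psi-\tilde\psi-\phi$ is flat and clamped. With $\Psi=(\psi+\tilde\psi)/2$, it solves
\[
P'_\eps(\Psi)(\psi-\tilde\psi-\phi)=-\tilde F-P'_\eps(\Psi)\phi ,
\]
and the right side has norm at most $CD$ in $G^2_{r_3}$. Both $\p_y^3\psi$ and $\p_y^3\tilde\psi$ have the sign of $-Q$, because the velocities vanish at the walls. So $|\p_y^3\Psi|\ge1/(2M)$. After decreasing $T$, $\rho$ and $\eps_0$, the assertion follows from Theorem \ref{thm:apriori} and \eqref{alg}.

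(ii) Extend $\psi^0$ to $t<0$ by the function $\Psi$ in the proof of Theorem \ref{thm:wp}. The extension is in $G^2$, satisfies \eqref{bc}, and has $\p_y^3\psi^0\neq0$ near $t=0$. Fix $T_1$ so small that Proposition \ref{prp:newton} applies to it on $[-T_1,T_1]$, with $-T_1$ as the initial time. Let $\chi(t)$ be of Gevrey class $3/2$, equal to $0$ near $-T_1$ and to $1$ for $t\ge0$. It belongs to every $G^2_r$. For small $\eps$ we may therefore take
\[
F=-\chi\cdot(P_\eps-P_0)(\psi^0)=O(\eps^2).
\]
The resulting function $\psi^\eps=\psi^0+\phi$ satisfies $P_\eps(\psi^\eps)=P_0(\psi^0)=0$ for $t\ge0$, and $\norm\phi_{2,\rho_1}\le C_1\eps^2$.
\end{proof}

\section{Ill-posedness beyond Gevrey class 2}\label{sec:ill}

In this section $\eps=0$. The equation is invariant under $\psi\mapsto a\psi(t,x/a,y)$ for $a\ne0$. We may thus assume that $Q=1/6$ and $U=y(1-y)$, provided that we allow any large real $k>0$ and construct solutions of period $2\pi/k$. We have
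\begin{gather*}
P_0'(\psi_P)(e^{\lambda t+ikx}\phi)=(\lambda+1)e^{\lambda t+ikx}\mathcal O_{\lambda,k}\phi,\\
\mathcal O_{\lambda,k}\phi:=(\lambda+ikU)\phi''+2ik\phi-(\lambda+1)^{-1}\phi''''.
\end{gather*}
Let $\phi$ be smooth and clamped. Apply Lemma \ref{lem:mode} with $V=0$, $\Theta=-2$, $\gamma=\re\lambda$ and
\[
\psi=(\lambda+1)^{-1}(\p_t+1)\big(\chi(t)e^{\lambda t}\big)\phi,\qquad\omega=\p_y^2\psi,\qquad\varphi=I\p_y\omega,
\]
where $\chi$ is flat and $\chi=1$ for $t\ge1$. Dividing by $\sqrt T$ and letting $T\to+\infty$, we find for all $k\in\mathbb R$ that
\begin{equation}\label{res}
\norm{\phi''}_{Y_\kappa}+\frac{\norm{\phi'''}_{Y_\kappa}}{|\lambda+1|}\le\frac C{\re\lambda}\norm{\mathcal O_{\lambda,k}\phi}_{Y_\kappa}\qquad\text{if }\ \re\lambda\ge C_*\Big(\kappa+\frac{|k|}\kappa\Big).
\end{equation}
In this range the clamped problem is uniquely solvable, by the Fredholm alternative. Below, \emph{odd} means odd with respect to $y=1/2$. The operator $\mathcal O_{\lambda,k}$ preserves parity.

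\subsection{Unstable modes} For $\re\zeta>0$, let $\beta=(i\zeta)^{1/3}$ with $0<\arg\beta<\pi/3$, and put
\[
W(\tau)=\Ai\big(\beta(\tau-i\zeta)\big),\qquad D(\zeta)=\int_0^{+\infty}W(\tau)\,d\tau .
\]
Then $W''=\zeta(\zeta+i\tau)W$. The function $W$ and its derivatives decay exponentially as $\tau\to+\infty$, locally uniformly in $\zeta$.

\begin{lemma}\label{lem:zero}
The holomorphic function $D$ has a zero in $\{\re\zeta>0\}$, and $D\not\equiv0$.
\end{lemma}

\begin{proof}
We have $D(\zeta)=\beta^{-1}A(-\beta^4)$, where $A(z)=\int_z^{+\infty}\Ai$. As $\zeta$ varies, $-\beta^4$ covers the sector $-\pi<\arg z<\pi/3$, which contains the lower half-plane. Like $\Ai$, the entire function $A$ has order $3/2$. This is not an integer, so $A$ has infinitely many zeros by Hadamard's theorem. Only finitely many are real, since $A>0$ on $[0,+\infty[$ and $A(z)\to1$ as $z\to-\infty$. As $A(\bar z)=\overline{A(z)}$, there is a zero in the lower half-plane.
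\end{proof}

\begin{lemma}\label{lem:spec}
Let $\re\zeta_0>0$ and let $k$ be large.

{\rm(a)} If $D(\zeta_0)=0$, there are $\lambda=\sqrt k\,(\zeta_0+o(1))$ and an odd clamped $\phi\ne0$ with $\mathcal O_{\lambda,k}\phi=0$.

{\rm(b)} If $D(\zeta_0)\ne0$ and $\lambda/\sqrt k$ is close to $\zeta_0$, then for each odd $f\in L^2$ the equation $\mathcal O_{\lambda,k}\phi=f$ has an odd clamped solution with $\norm{\phi''}_{L^2}\le C\norm f_{L^2}$.
\end{lemma}

\begin{proof}
We work on $[0,1/2]$ and extend by oddness. Let $\lambda=\zeta\sqrt k$ with $\zeta$ in a compact subset of $\{\re\zeta>0\}$, and write $\mathcal O=\mathcal O_{\lambda,k}$. Consider first the problem $\mathcal O\phi=f$ with $\phi=\phi''=0$ at $y=0,1/2$. Testing with $\overline{\phi''}$ and taking the real part gives
\begin{equation}\label{slip}
\re\lambda\,\norm{\phi''}_{L^2}\le\norm f_{L^2}.
\end{equation}
So this problem has a solution operator $\mathcal S$, which is holomorphic in $\zeta$.

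Next we construct an approximate solution of $\mathcal O\phi=0$. Put $c=i\zeta/\sqrt k$, so that $\lambda+ikU=ik(U-c)$ and $|U-c|\approx y+k^{-1/2}$. The function
\[
R(y)=(U-c)\int_y^{1/2}\frac{d\tilde y}{(U-c)^2}
\]
is bounded uniformly in $k$, and satisfies
\[
(U-c)R'=U'R-1,\qquad(U-c)R''=-2R,\qquad R(1/2)=R''(1/2)=0 .
\]
Substituting $\tilde y=\tau/\sqrt k$, we get $R(0)\to-i\zeta\int_0^\infty(\tau-i\zeta)^{-2}d\tau=1$. The equations for $R$ then give $R'(0)=o(\sqrt k)$, $R''=O(|U-c|^{-1})$ and $R''''=O(|U-c|^{-3})$. Since $\mathcal OR=-R''''/(\lambda+1)$,
\[
\norm{R''}_{L^2}\le Ck^{1/4},\qquad\norm{\mathcal OR}_{L^2}\le Ck^{3/4}.
\]
Let $\Phi(\tau)=\int_\tau^\infty(\tau'-\tau)W(\tau')\,d\tau'$, so that $\Phi''=W$ and $\Phi'(0)=-D(\zeta)$. With $\tau=\sqrt k\,y$,
\[
\mathcal O\big(k^{-1}\Phi(\tau)\big)=-i\tau^2W+2i\Phi+\frac k{\lambda(\lambda+1)}W'',
\]
which is $O(k^{-1/4})$ in $L^2_y$. Take a smooth $\chi(y)$ equal to $1$ near $0$ and to $0$ near $1/2$, and set
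\[
\phi^{\rm app}=\frac1k\Big(\chi(y)\Phi(\sqrt k\,y)-\frac{\Phi(0)}{R(0)}R(y)\Big),\qquad\phi_\zeta=\phi^{\rm app}-\mathcal S\mathcal O\phi^{\rm app}.
\]
Then $\norm{\mathcal O\phi^{\rm app}}_{L^2}\le Ck^{-1/4}$, and $\norm{\phi_\zeta-\phi^{\rm app}}_{H^2}\le Ck^{-3/4}$ by \eqref{slip}.

The function $\phi_\zeta$ depends holomorphically on $\zeta$. It satisfies $\mathcal O\phi_\zeta=0$ and $\phi_\zeta(0)=\phi_\zeta(1/2)=\phi_\zeta''(1/2)=0$. The above bounds give, locally uniformly in $\zeta$,
\[
\sqrt k\,\phi_\zeta'(0)\to-D(\zeta),\qquad\norm{\phi_\zeta''}_{L^2}\approx k^{-1/4}.
\]
Now (a) follows from Hurwitz's theorem. For (b), take $\phi=\mathcal Sf-(\mathcal Sf)'(0)\,\phi_\zeta/\phi_\zeta'(0)$.
\end{proof}

These two lemmas prove Theorem \ref{thm:ill}(i).

\subsection{Nonlinear instability}

\begin{proof}[Proof of Theorem \ref{thm:ill}{\rm(ii)}]
By Lemma \ref{lem:spec}(a) and \eqref{res} with $\kappa=\sqrt k$, the zeros of $D$ have real part at most $2C_*$. Choose a zero $\zeta_0$ such that $\sqrt2\re\zeta_0$ exceeds the real part of every zero, and let $\lambda,\phi$ be given by Lemma \ref{lem:spec}(a). For integers $p,q\ge0$ write
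\[
n=p+q,\qquad\lambda_{pq}=p\lambda+q\bar\lambda,\qquad k_{pq}=(p-q)k .
\]
We seek a solution for $t\le0$ of the form
\begin{equation}\label{series}
\psi=\psi_P+\sum_{p+q\ge1}2^{-n}e^{\lambda_{pq}t+ik_{pq}x}\phi_{pq}(y),
\end{equation}
with $\phi_{pq}$ odd and clamped and $\phi_{qp}=\overline{\phi_{pq}}$. Put $\omega_{pq}=\phi_{pq}''$ and $\delta=k^{-m}$, with an integer $m$ to be chosen. We take for $\phi_{10}$ a multiple of $\phi$ with $\norm{\omega_{10}}_{H^3}=\delta/2$. For $n\ge2$, equation \eqref{eq} requires that
\begin{equation}\label{rec}
\mathcal O_{\lambda_{pq},k_{pq}}\phi_{pq}=f_{pq}:=i\sum\big(k_{p_1q_1}\phi_{p_1q_1}\omega_{p_2q_2}'-k_{p_2q_2}\phi_{p_1q_1}'\omega_{p_2q_2}\big).
\end{equation}
The sum is over the splittings $(p,q)=(p_1,q_1)+(p_2,q_2)$ with orders $n_1,n_2\ge1$. At most $2(n'+1)$ of them have a given value of $n'=\min(n_1,n_2)$. The right side is odd.

\emph{Step 1. Solvability.} Below, $C$ is independent of $n$, $k$ and $m$, and $k$ is large. Let $Y=Y_\kappa$ with $\kappa=4C_*\sqrt k/\re\zeta_0$. There is $n_0$, independent of $k$, such that \eqref{res} applies to $(\lambda_{pq},k_{pq})$ for all $n\ge n_0$. Then \eqref{rec} has an odd clamped solution, and
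\begin{equation}\label{high}
\norm{\omega_{pq}}_Y+n^{-1}\norm{\omega_{pq}'}_Y\le Cn^{-1}\norm{f_{pq}}_Y .
\end{equation}
Let $2\le n<n_0$. If $p>q$, then $\lambda_{pq}/\sqrt{k_{pq}}$ tends to a number with real part at least $\sqrt n\re\zeta_0$. This number is not a zero of $D$, so Lemma \ref{lem:spec}(b) applies. The case $p<q$ follows by conjugation. If $p=q$, then $k_{pq}=0$ and $\lambda_{pq}>0$, and the clamped problem is coercive. In each case, using the equation to bound $\omega'_{pq}$, we get
\begin{equation}\label{low}
\norm{\omega_{pq}}_{H^1}\le k^C\norm{f_{pq}}_{L^2}.
\end{equation}

\emph{Step 2. Sobolev bounds.} We prove by induction on $n$ that
\begin{equation}\label{ind}
\norm{\omega_{pq}}_Y+n^{-1}\norm{\omega_{pq}'}_Y\le\delta n^{-12},\qquad\norm{\omega_{pq}}_{H^j}\le\delta n^{2j-11}\quad(0\le j\le3).
\end{equation}
This holds for $n=1$. Let $n\ge2$. In each product in \eqref{rec}, the factor of lower order $n'$ is at most $Ck\delta(n')^{-4}$ in $W^{1,\infty}$. The other factor is at most $Ck\delta n^{-11}$ in $Y$, by the one-dimensional form of \eqref{stream}. Here $k_{p_lq_l}$ is counted with the function of the same index. By \eqref{mult},
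\[
\norm{f_{pq}}_Y\le Ck^2\delta^2n^{-11}.
\]
Moreover, for $j=0,1,2$,
\[
\norm{f_{pq}}_{H^{j-1}}\le Cnk\sum\norm{\omega_{p_1q_1}}_{H^j}\norm{\omega_{p_2q_2}}_{H^j}\le Ck\delta^2n^{2j-10}.
\]
Hence \eqref{high} and \eqref{low} give the first bound in \eqref{ind} with $k^C\delta^2$ in place of $\delta$. The same then holds for the second bound with $j=0$, since $\norm g_{L^2}\le C(\norm g_Y+\norm{g'}_Y)$ by \eqref{emb}. Solving \eqref{rec} for $\omega_{pq}''$, we find
\[
\norm{\omega_{pq}}_{H^{j+1}}\le C(nk)^2\norm{\omega_{pq}}_{H^j}+Cnk\norm{f_{pq}}_{H^{j-1}}\qquad(j=0,1,2).
\]
So for $n\geq2$ all the bounds \eqref{ind} hold with $k^{C_0}\delta^2$ in place of $\delta$, where $C_0$ is independent of $n$, $k$ and $m$. We fix $m\ge C_0+3$. This closes the induction, and shows that for $n\ge2$ one may replace $\delta$ by $\delta/k$ in \eqref{ind}.

\emph{Step 3. Gevrey bounds.} By induction, $\phi_{pq}$ solves a linear differential equation with entire coefficients and constant leading coefficient, so it is entire. Put
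\[
X_{pq}=\big(\phi_{pq},\ \phi_{pq}',\ \omega_{pq},\ \omega_{pq}'/(\lambda_{pq}+1)\big).
\]
On $[0,1]$ we have $|X_{pq}|\le C\delta n^{-5}$. For complex $y$ at distance $\varrho\le1$ from $[0,1]$, equation \eqref{rec} gives
\[
|X_{pq}'|\le Cnk|X_{pq}|+Ck^2\sum n_1n_2|X_{p_1q_1}||X_{p_2q_2}| .
\]
We have $\sum n_1^{-4}n_2^{-4}\le Cn^{-4}$ and $k^2\delta\le1/k$. Induction on $n$ and Gronwall's inequality on the shortest segment from $[0,1]$ to $y$ therefore give
\[
|X_{pq}(y)|\le C\delta n^{-5}e^{Cnk\varrho}.
\]
For $j\geq1$, Cauchy's formula on circles of radius $\min(1,j/(nk))$ then yields $|\phi_{pq}^{(j)}|\le C^{j+1}(nk+j)^j$ on $[0,1]$. Consequently, any derivative of order $j$ of the general term in \eqref{series} is bounded by
\[
2^{-n}e^{nt\re\lambda}C^{j+1}(nk+j)^j .
\]
For $s>1$ and $r>0$ there is $C'$ such that
\[
\sum_{j\ge0}\frac{(Cr)^j(nk+j)^j}{(j!)^s}\le C'e^{C'(nk)^{1/s}}.
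\]
Hence \eqref{series} converges in $G^2_r$ for $t\le0$, and its sum is a real solution of \eqref{eq}--\eqref{bc}. By \eqref{ind}, $|\p_y^3\psi+2|\le C\delta$.

\emph{Step 4. Conclusion.} Put $\psi^k(t)=\psi(t-t_k)$. For $s>2$,
\[
\norm{\psi^k(0)-\psi_P}_{s,r}+\norm{\p_t\psi^k(0)}_{s,r}\le CC'k\sum_{n\ge1}\frac{n^2}{2^n}\exp\Big(C'(nk)^{1/s}-\frac{n\re\lambda}{\log k}\Big),
\]
which tends to $0$ because $\re\lambda\approx\sqrt k$. On the other hand, the coefficient of $e^{ikx}$ in $\p_y^2\psi^k(t_k)$ is $\sum_{p-q=1}2^{-n}\omega_{pq}$. By Step 2 its $H^3$ norm is at least $\delta/4-\delta/k\ge\delta/8$. Applying $\p_x^{m+1}$, we obtain $\norm{\psi^k(t_k)}_{H^{m+6}}\ge k/C$. This proves the theorem with $m_0=m+6$.
\end{proof}

\appendix

\section{Some elementary estimates}\label{sec:app}

\begin{proof}[Proof of \eqref{emb} and \eqref{mult}]
The first two inequalities in \eqref{emb} follow from $\norm a_{L^2_y}\le\norm a_{B_\kappa}$ and Poincar\'e's inequality. The third comes from the inequality of Ne\v cas \cite{Nec},
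\[
\norm g_{L^2(\mathcal D)}\le C\big(\norm g_{H^{-1}(\mathcal D)}+\norm{\nabla g}_{H^{-1}(\mathcal D)}\big),
\]
which holds on bounded Lipschitz domains. For $\eps=0$ we apply it on $]0,1[$ for each $x$. For $\eps>0$ we use the variable $x/\eps$ and cut the channel into rectangles $\mathcal D$ of length between $1$ and $2$. The constant is uniform over these rectangles. The sum of the squares of the local $H^{-1}$ norms is bounded by the square of the global one, since test functions with disjoint supports can be added.

The first part of \eqref{mult} holds because $\sqrt2\,e^{1/2}<3$. The product estimate in $Y_\kappa$ follows from
\[
h(g^\inn+\p_yg^\bl)=\big(hg^\inn-(\p_yh)g^\bl\big)+\p_y(hg^\bl),
\]
and the one in $\He$ follows by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jet}]
We allow complex data. With $\omega=\Delta_\eps\psi$, the formal equation $P_\eps(\psi)=F$ can be written as
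\begin{equation}\label{first}
\p_t\omega=-\{\psi,\omega\}+\nabla_\eps\cdot\mathbf w,\qquad\p_t\mathbf w=-\mathbf w+\nabla_\eps\omega+\Big(0,\int_0^yF\,d\tilde y\Big),
\end{equation}
where $\mathbf w|_{t=0}=\big(0,\int_0^y(\Delta_\eps\psi_1+\{\psi_0,\Delta_\eps\psi_0\})\,d\tilde y\big)$. For $K\ge L\ge1$, consider the bound
\begin{equation}\label{maj}
\norm{\p^\alpha g|_{t=0}}_{L^\infty}\le AK^{\alpha_0}L^{\alpha_1}(2L)^{\alpha_2}(|\alpha|!)^2 .
\end{equation}
Choose $A\ge M$ and $L$, depending on $r$ and $M$, so that \eqref{maj} holds for $g=(\omega,\mathbf w)$ when $\alpha_0=0$, and for $g=\int_0^yF\,d\tilde y$ for all $\alpha$.

Suppose that it holds for $(\omega,\mathbf w)$ whenever $\alpha_0\le n$. If $h$ vanishes at the walls, then
\[
\norm{(h,\p_yh)}_{L^\infty}\le C\norm{\Delta_\eps h}_{L^\infty}
\]
uniformly in $\eps$. For $\eps>0$ this is the maximum principle and the gradient estimate in the variables $(x/\eps,y)$, and for $\eps=0$ it is immediate. Applying it to the tangential derivatives of $\psi-Qy$, we see that $\psi$ satisfies \eqref{maj} with $CA$ in place of $A$, for $\alpha_0\le n$ and $\alpha_2\le1$. The identity $\p_y^2\psi=\omega-\eps^2\p_x^2\psi$ extends this to all $\alpha_2$, thanks to the factor $2^{\alpha_2}$.

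Now apply $\p^\alpha$ to \eqref{first}, with $\alpha_0=n$ and $|\alpha|=j$. Since $\binom jl\ge2^l$ for $l\le j/2$,
\[
\sum_{l=0}^j\binom jl\big((l+1)!\,(j-l+1)!\big)^2\le2\big((j+1)!\big)^2\sum_{l\ge0}\frac{(l+1)^2}{2^l}=24\big((j+1)!\big)^2 .
\]
So \eqref{maj} holds for $(\omega,\mathbf w)$ with $\alpha_0=n+1$, provided that $K\ge CL^2(1+A)$. This completes the induction, and \eqref{jet} follows from $(n+j)!\le2^{n+j}n!\,j!$.

Finally, $\psi_n$ is a polynomial function of $(\psi_0,\psi_1,F)$. Parametrize the complex line through two given triples so that they correspond to $z=0$ and $z=1$. On the disc $|z|\le4M/D$, whose radius is at least $2$, the data have norm at most $5M$. Estimate \eqref{jet} for $5M$ and the Schwarz lemma give the bound on the difference, after decreasing $r_1$ and increasing $K_1$.
\end{proof}

\end{document}
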